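\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
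\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\algval}{algval}

\title{A Short Proof of Spectral Refutation\\ for Semirandom Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Certifying a bound on the ground energy is a basic task in the study of local Hamiltonians. Kocurek and Nirkhe showed that, for an arbitrary list of $k$-local Pauli operators on $n$ qubits with random coefficients, a spectral algorithm does this to accuracy $\eps$ in time $n^{O(\ell)}$ once the number of terms reaches the order of $n(n/\ell)^{k/2-1}\log(n)/\eps^4$. For odd $k$ their proof, like those for classical semirandom $k$-$\XOR$, decomposes the hypergraph into regular pieces, deletes edges from a Kikuchi graph, and counts closed walks.

We give a proof with none of these steps. We divide each edge weight of the ordinary Kikuchi graph by a sum of square roots of local degrees. An exact matrix identity accounts for the change in the quadratic form, and one Bernstein-type inequality bounds the resulting matrices. The same argument covers even and odd $k$, and both sign and Gaussian coefficients. For odd $k$ it also improves $\eps^{-4}$ to $\eps^{-2}$ and $\log n$ to $\sqrt{\log(n/\ell)}$.
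\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The extreme eigenvalues of a local Hamiltonian are hard to estimate in the worst case, so it is natural to ask how much randomness makes them tractable. Kocurek and Nirkhe \cite{KN25} study this question in models where an adversary picks all of the interactions and only their coefficients are random.

\begin{definition}[Hamiltonian $k$-$\XOR$ and quantum $k$-spin models \cite{ES14,KN25}]
\label{def:model}
An instance $\calI=(\calH,\{(P_C,b_C)\}_{C\in\calH})$ consists of a $k$-uniform multihypergraph $\calH$ on $[n]$ with $m\geq1$ edges and, for each edge $C$, an $n$-qubit Pauli operator $P_C$ with support exactly $C$ and a coefficient $b_C\in\R$. Its Hamiltonian is
\[
    H_\calI\coloneqq\frac1m\sum_{C\in\calH}\frac{\Id+b_CP_C}{2}.
\]
Fix $\calH$ and the operators $P_C$ arbitrarily. Independent uniform signs as coefficients give the \emph{semirandom Hamiltonian $k$-$\XOR$ model}. Independent standard Gaussians give the \emph{quantum $k$-spin model}.
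\end{definition}

Negating the coefficients exchanges the two ends of the spectrum, so we work with the maximum energy $\lmax(H_\calI)$. In both models it is typically close to $\frac12$ when $m\gg n$. The \emph{refutation} problem asks for an upper bound on it that is valid for every instance and close to $\frac12$ for most choices of coefficients.

\subsection{Main results}

We give a new proof of the main refutation theorem of \cite{KN25}, in the following stronger form.

\begin{theorem}[Refuting semirandom Hamiltonians]
\label{thm:main}
There is a universal constant $c$ for which the following holds. Let $2\leq k\leq\ell\leq n/2$ be integers, and put
\[
    m_0\coloneqq n\Big(\frac n\ell\Big)^{k/2-1}\cdot
    \begin{cases}
        \log(n/\ell)&\text{if $k$ is even,}\\
        \sqrt{\log(n/\ell)}&\text{if $k$ is odd.}
    \end{cases}
\]
A deterministic classical spectral algorithm reads an instance $\calI$ and computes, in time $n^{O(\ell)}$, a number $\algval(H_\calI)\geq0$ such that:
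\begin{enumerate}
    \item\label{item:sound} $\lmax(H_\calI)\leq\algval(H_\calI)$ on all instances.
    \item\label{item:tight} If $\eps>0$ and $m\geq c^km_0/\eps^2$, then in either model of Definition~\ref{def:model} we have $\algval(H_\calI)\leq\frac12+\eps$ with probability at least $1-2/\binom{3n}{\ell}$ over the coefficients.
\end{enumerate}
\end{theorem}

The theorem of \cite{KN25} has the same range of $k$ and $\ell$. It assumes $\eps<\frac12$ and
\[
    m\geq O(1)^k\cdot n(n/\ell)^{k/2-1}\log(n)/\eps^4
\]
with a sufficiently large constant, so it follows from Theorem~\ref{thm:main}. Taking every $P_C$ to be a product of $Z$ operators gives our bound for classical semirandom $k$-$\XOR$ as well. In that setting Hsieh, Kothari, and Mohanty \cite[Section~4]{HKM23} obtained the factor $\eps^{-4}$ for odd $k$ and remarked that it was likely suboptimal.

The one nonelementary result that we quote is the subadditivity of matrix cumulant generating functions (Fact~\ref{fact:cgf}). This general inequality also underlies the matrix series bound that \cite{KN25} uses for even $k$. We do not revisit the Sum-of-Squares results of that paper.

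\subsection{Proof overview}

Measuring each qubit in a random Pauli basis bounds the energy by the maximum of a classical $k$-$\XOR$ polynomial $f$ in $3n$ variables, at the cost of a factor $3^k$. This known step removes all commutation relations from the problem. For even $k$, the argument of \cite{KN25} is already short, so we discuss odd $k$ here.

\subsubsection*{The obstacle at odd arity}

Sort the terms into buckets by their first variable, and let $f_i$ be the sum of bucket $i$ with that variable removed. By Cauchy--Schwarz, it suffices to bound a weighted sum of the squares $f_i(x)^2$. Each $f_i$ has even degree, so $f_i(x)$ is proportional to $y^\top M_iy$, where $M_i$ is the signed adjacency matrix of a Kikuchi graph and $y$ is the normalized vector of degree-$\ell$ monomials in $x$. Hence $f_i(x)^2$ is a quadratic form of $M_i\otimes M_i$.

These matrices are independent across buckets, which suggests the matrix Bernstein inequality. The obstacle is that a vertex may have large degree within a single bucket. Earlier proofs regroup the hypergraph to make such vertices rare, delete the offending edges, and then restore equal weights among the terms.

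\subsubsection*{Reweighting by local degrees}

We keep every edge. Let $D_i$ be the diagonal matrix of degrees $d_i(S)$ within bucket $i$, and for a scalar $\kappa_i>0$ set
\[
    K_i(S,T)=\frac{M_i(S,T)}{\kappa_i+\sqrt{d_i(S)}+\sqrt{d_i(T)}}.
\]
The square roots give $K_i$ matrix variance at most $1$ for every hypergraph. Because the denominator is a sum, we recover $M_i$ exactly:
\[
    M_i=\kappa_iK_i+D_i^{1/2}K_i+K_iD_i^{1/2}.
\]
The squared length of $D_i^{1/2}y$ is the \emph{average} degree, which is determined by the size of the bucket. The identity therefore bounds $f_i(x)^2$ by quadratic forms of $K_i\otimes K_i$ and $K_i^2$. Each of these is a product of two matrix series of variance at most $1$, and one concentration lemma handles both.

\subsection{Related work}

\paragraph{Semirandom refutation.}
The Cauchy--Schwarz step for odd arity is standard \cite{CGL07,AOW15}. The tradeoff between time and density was established for random instances in \cite{RRS17}, and Kikuchi matrices were introduced in \cite{WAM19,Has20}. Abascal, Guruswami, and Kothari \cite{AGK21} treated semirandom instances in polynomial time, and we reuse their observation that the tensor squares of the buckets are independent for any hypergraph. Guruswami, Kothari, and Manohar \cite{GKM22} obtained the semirandom tradeoff using regularity decomposition and row pruning.

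The closest work is \cite{HKM23}, on whose framework \cite{KN25} builds. To our knowledge, the shortest previously available proof for sign coefficients is to combine the measurement step with \cite[Theorem~4.1]{HKM23}. The proof of that theorem still needs hypergraph decomposition, edge deletion, and a walk count, and the later treatment \cite{GLY25} keeps the decomposition. The idea of reweighting a Kikuchi matrix by its degrees is due to \cite{HKM23}, where the whole matrix is multiplied on both sides by one diagonal matrix. What we add is the bucket-by-bucket additive reweighting above, together with the use of $K_i^2$ to pay for it.

\paragraph{Random hypergraphs.}
More is known when the hypergraph is random too. Chan, d'Orsi, and Xu \cite{CdX26} obtain a factor $\sqrt{\log n}$ at odd arity. Schmidhuber and Hastings \cite{SH26} remove the logarithm entirely, with a factor $\eps^{-2}$ for fixed $\eps$, and Zhu, Ren, and Liu \cite{ZRL26} extend the range of levels at fixed accuracy. These analyses use the randomness of the supports, so they do not cover Definition~\ref{def:model}.

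\paragraph{Classical bounds for quantum energies.}
Observation~\ref{obs:measure} is a form of Lieb's comparison between quantum and classical spin systems \cite{Lie73}. Proofs of such comparisons by single-qubit measurement appear in \cite{BGKT19}, and a version for $k$-local Hamiltonians appears in \cite{BSVZ25}. Random Pauli bases are also used in \cite{KN25}, for a lower bound.

\paragraph{Matrix concentration.}
Lemma~\ref{lem:multiply} is a matrix version of the familiar bound on creation and annihilation operators by the number operator. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW26} develop this approach to matrix moment bounds. Lemma~\ref{lem:concentration} follows Tropp's proof of the subexponential matrix Bernstein inequality \cite{Tro12}, keeping the variance as a matrix. We claim no novelty for either method, and we prove both lemmas in the form needed.

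\subsection{Structure of the paper}

Section~\ref{sec:prelims} fixes notation and records standard facts. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelims}

Logarithms are natural, $\oplus$ is symmetric difference, and $x_S\coloneqq\prod_{v\in S}x_v$. We write $|u|$ for the Euclidean length of a vector and $\preceq$ for the semidefinite order. Random objects are in bold. Throughout, $\bb=(\bb_C)_{C\in\calH}$ is either a family of independent uniform signs or a family of independent standard Gaussians.

\subsection{Quantum computation}

A Pauli operator is a tensor product $P=P_1\otimes\dots\otimes P_n$ with $P_j\in\{\Id,X,Y,Z\}$, and its support is $\{j:P_j\neq\Id\}$. Suppose that we measure one of the $\pm1$-valued observables $X,Y,Z$ on each qubit of a state $|\psi\rangle$, choosing $P_j$ for every $j$ in the support. Then the product of the outcomes over the support has mean $\langle\psi|P|\psi\rangle$.

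\subsection{Polynomials in the coefficients}

For polynomials $F,G$ in $\bb$ with values in $\R^d$, let $\langle F,G\rangle\coloneqq\E[F^\top G]$ and $\|F\|^2\coloneqq\E|F|^2$. In the case of signs, polynomials are always reduced to multilinear form using $\bb_C^2=1$. Let $\partial_C$ be the partial derivative in $\bb_C$.

\begin{fact}
\label{fact:derivatives}
For both distributions,
\[
    \langle F,\bb_CG\rangle=\langle\partial_CF,G\rangle+\langle F,\partial_CG\rangle
    \qquad\text{and}\qquad
    \sum_C\|\partial_CF\|^2\leq\deg(F)\,\|F\|^2.
\]
\end{fact}

\begin{proof}
For Gaussians the identity is integration by parts. For signs, write $F=F_0+\bb_CF_1$ and $G=G_0+\bb_CG_1$, where $F_0,F_1,G_0,G_1$ do not involve $\bb_C$. Both sides equal $\langle F_1,G_0\rangle+\langle F_0,G_1\rangle$.

For the inequality, expand $F=\sum_a\wh F(a)h_a$ in the orthonormal basis of multilinear monomials, or of products of normalized Hermite polynomials, indexed by multidegrees $a$. In both bases $\partial_Ch_a=\sqrt{a_C}\,h_{a-e_C}$. Hence $\sum_C\|\partial_CF\|^2=\sum_a(\sum_Ca_C)|\wh F(a)|^2$.
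\end{proof}

\subsection{Sums of independent matrices}

\begin{fact}[{Subadditivity of matrix cumulants \cite[Lemma~3.5.1]{Tro15}}]
\label{fact:cgf}
Let $\bZ_0,\dots,\bZ_g$ be independent random symmetric matrices of the same dimension, with each $\E e^{\bZ_i}$ finite. Then
\[
    \E\tr\exp\Big(\sum_i\bZ_i\Big)\leq\tr\exp\Big(\sum_i\log\E e^{\bZ_i}\Big).
\]
\end{fact}

\section{\texorpdfstring{Certifying Semirandom Hamiltonians for All $k$}{Certifying Semirandom Hamiltonians for All k}}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Steps 1 and 2 hold for arbitrary real coefficients. Step 3 is the probabilistic estimate, and Step 4 assembles the certificate.

\subsection{Step 1: Passing to a Boolean polynomial}

Introduce $3n$ variables indexed by $\calV\coloneqq[n]\times\{X,Y,Z\}$. Associate with each term the $k$-set $\wh C\coloneqq\{(j,(P_C)_j):j\in C\}\subseteq\calV$, and let
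\[
    f(x)\coloneqq\sum_{C\in\calH}b_Cx_{\wh C},\qquad x\in\{\pm1\}^{\calV}.
\]

\begin{observation}
\label{obs:measure}
Every instance satisfies $\lmax(H_\calI)\leq\frac12+\frac{3^k}{2m}\max_xf(x)$.
\end{observation}

\begin{proof}
Let $|\psi\rangle$ be a unit top eigenvector. Independently for each qubit $j$, choose a uniform $\sigma_j\in\{X,Y,Z\}$. Measure these observables and let $\bx_{(j,\sigma_j)}$ be the outcome on qubit $j$. Fill the other $2n$ coordinates of $\bx$ with independent uniform signs.

With probability $3^{-k}$ we have $\sigma_j=(P_C)_j$ for all $j\in C$, and then $\bx_{\wh C}$ has conditional mean $\langle\psi|P_C|\psi\rangle$. Otherwise it has an independent uniform sign as a factor, and its conditional mean is $0$. Thus $\sum_Cb_C\langle\psi|P_C|\psi\rangle=3^k\,\E f(\bx)\leq3^k\max_xf(x)$.
\end{proof}

Next we split $\calH$ into nonempty buckets $\calH_1,\dots,\calH_g$ and give each term a set $\wt C$ of size $2r$, where $r\coloneqq\lfloor k/2\rfloor$.
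\begin{itemize}
    \item If $k$ is even, use one bucket and let $\wt C\coloneqq\wh C$. Here $g=1$.
    \item If $k$ is odd, obtain $\wt C$ by removing from $\wh C$ the variable on its lowest-numbered qubit, and bucket the terms by the removed variable. Here $g\leq3n$.
\end{itemize}
Let $m_i\coloneqq|\calH_i|$ and $f_i(x)\coloneqq\sum_{C\in\calH_i}b_Cx_{\wt C}$ for $i\in[g]$. Since $|f(x)|\leq\sum_i|f_i(x)|$, Cauchy--Schwarz gives
\begin{equation}
\label{eq:cs}
    f(x)^2\leq m\sum_{i=1}^g\frac{f_i(x)^2}{m_i}.
\end{equation}

\subsection{Step 2: Reweighting the Kikuchi matrix of each bucket}

Our matrices are indexed by the $N\coloneqq\binom{3n}{\ell}$ subsets of $\calV$ of size $\ell$. The usual Kikuchi matrix of a term is $A_C(S,T)\coloneqq\mathbf{1}\{S\oplus T=\wt C\}$. It is the adjacency matrix of a matching, which covers $S$ exactly when $|S\cap\wt C|=r$. The fraction of sets covered is
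\begin{equation}
\label{eq:delta}
    \delta\coloneqq\frac{\binom{2r}{r}\binom{3n-2r}{\ell-r}}{\binom{3n}{\ell}}
    =\binom{2r}{r}\prod_{j=0}^{r-1}\frac{(\ell-j)(3n-\ell-j)}{(3n-2j)(3n-2j-1)}
    \geq2^r\Big(\frac{(\ell/2)\cdot2n}{9n^2}\Big)^r\geq\Big(\frac{\ell}{5n}\Big)^r,
\end{equation}
where we used $2r\leq\ell\leq n/2$. Let $d_i(S)$ be the number of terms in $\calH_i$ whose matching covers $S$, and let $D_i$ be the diagonal matrix with these entries.

For $x\in\{\pm1\}^\calV$, define the unit vector $y=y(x)\in\R^N$ by $y_S\coloneqq x_S/\sqrt N$. Since $x_Sx_T=x_{S\oplus T}$ and each $A_C$ has $\delta N$ nonzero entries,
\begin{equation}
\label{eq:forms}
    y^\top A_Cy=\delta x_{\wt C}
    \qquad\text{and}\qquad
    y^\top D_iy=\delta m_i.
\end{equation}

\begin{definition}[Locally reweighted Kikuchi matrix]
\label{def:reweighted}
Put $\alpha\coloneqq\sqrt{(\log N)/g}$ and $\kappa_i\coloneqq\sqrt{\delta m_i/\alpha}$. For $i\in[g]$ and $C\in\calH_i$, define
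\[
    B_C(S,T)\coloneqq\frac{A_C(S,T)}{\kappa_i+\sqrt{d_i(S)}+\sqrt{d_i(T)}},
    \qquad
    K_i\coloneqq\sum_{C\in\calH_i}b_CB_C.
\]
We write $\bK_i$ for the same sum with the random coefficients $\bb_C$.
\end{definition}

The value of $\alpha$ matters only at the very end, where it balances two terms. We first record the effect of the weights on the variance.

\begin{observation}
\label{obs:variance}
The matrix $V_i\coloneqq\sum_{C\in\calH_i}B_C^2$ satisfies $V_i\preceq\Id$, and $y^\top V_iy\leq\alpha$ for every $y=y(x)$.
\end{observation}

\begin{proof}
Each $B_C$ is a symmetric weighted matching, so $V_i$ is diagonal. Its entry at $S$ is at most $d_i(S)/(\kappa_i+\sqrt{d_i(S)})^2$. Hence $V_i\preceq\Id$ and $V_i\preceq D_i/\kappa_i^2$. Now apply \eqref{eq:forms}.
\end{proof}

The next lemma takes the place of regularity decomposition and edge deletion.

\begin{lemma}
\label{lem:bucket}
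For all real coefficients, every bucket $i$, and every $y=y(x)$,
\[
    \frac{\delta f_i(x)^2}{m_i}\leq8\,y^\top K_i^2y+\frac2\alpha\,(y\otimes y)^\top(K_i\otimes K_i)(y\otimes y).
\]
\end{lemma}

\begin{proof}
Clearing the denominator in Definition~\ref{def:reweighted} gives $A_C=\kappa_iB_C+D_i^{1/2}B_C+B_CD_i^{1/2}$. Multiply by $b_C$, sum over $\calH_i$, and evaluate at $y$. By \eqref{eq:forms},
\[
    \delta f_i(x)=\kappa_i\,y^\top K_iy+2\,(D_i^{1/2}y)^\top K_iy.
\]
Since $|D_i^{1/2}y|^2=\delta m_i$, Cauchy--Schwarz and $(s+t)^2\leq2s^2+2t^2$ give
\[
    \delta^2f_i(x)^2\leq2\kappa_i^2\,(y^\top K_iy)^2+8\delta m_i\,|K_iy|^2.
\]
Divide by $\delta m_i=\alpha\kappa_i^2$.
\end{proof}

\subsection{\texorpdfstring{Step 3: Concentration for $K_i^2$ and $K_i\otimes K_i$}{Step 3: Concentration}}

Call $\bK=\sum_C\bb_CQ_C$ a \emph{normalized series} if the $Q_C$ are fixed real symmetric matrices with $\sum_CQ_C^2\preceq\Id$. By Observation~\ref{obs:variance}, the matrices $\bK_i$, $\bK_i\otimes\Id$, and $\Id\otimes\bK_i$ are normalized series.

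\begin{lemma}
\label{lem:multiply}
If $\bK$ is a normalized series and $F$ is a vector-valued polynomial in $\bb$ of degree at most $j-1$, then $\|\bK F\|^2\leq4j\,\|F\|^2$.
\end{lemma}

\begin{proof}
The polynomial $G\coloneqq\bK F$ has degree at most $j$. Normalization gives $\sum_C\|Q_CF\|^2\leq\|F\|^2$, and likewise for $G$. By Fact~\ref{fact:derivatives} and Cauchy--Schwarz,
\[
    \|G\|^2=\sum_C\langle G,\bb_CQ_CF\rangle
    =\sum_C\langle\partial_CG,Q_CF\rangle+\sum_C\langle Q_CG,\partial_CF\rangle
    \leq2\sqrt j\,\|F\|\,\|G\|.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:concentration}
Let $\bW_1,\dots,\bW_g$ be independent random symmetric $d\times d$ matrices, each a product of two normalized series. The two factors may share coefficients. Then for all $t>0$,
\[
    \Pr\bigg[\lmax\Big(\sum_{i=1}^g\big(\bW_i-\E[\bW_i+\bW_i^2]\big)\Big)\geq t\bigg]\leq d\,e^{-t/5}.
\]
\end{lemma}

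\begin{proof}
Fix $\bW=\bW_i$, a vector $v\in\R^d$, and $j\geq1$. The polynomial $\bW v$ has degree at most $2$, and $\bW^jv$ arises from it through $2j-2$ multiplications by normalized series. Lemma~\ref{lem:multiply} gives
\[
    \|\bW^jv\|^2\leq\|\bW v\|^2\prod_{s=3}^{2j}(4s)=16^{j-1}\frac{(2j)!}{2}\,\|\bW v\|^2.
\]
As $\bW$ is symmetric and $v$ is arbitrary, this says that $\E\bW^{2j}\preceq16^{j-1}\frac{(2j)!}{2}\,\E\bW^2$. For real $z$ we have $e^z=2\cosh z-e^{-z}\leq1+z+2\sum_{j\geq1}z^{2j}/(2j)!$. Applying this to the eigenvalues of $\bW/5$ and taking expectations, we get
\[
    \E e^{\bW/5}-\Id\preceq\frac15\E\bW+\sum_{j\geq1}\frac{16^{j-1}}{25^j}\,\E\bW^2
    =\frac15\E\bW+\frac19\E\bW^2.
\]
Since $\log M\preceq M-\Id$ for positive definite $M$, it follows that $\log\E e^{\bW/5}\preceq\frac15\E[\bW+\bW^2]$.

Apply Fact~\ref{fact:cgf} to $\bZ_i=\bW_i/5$ for $i\in[g]$ and the constant matrix $\bZ_0=-\frac15\sum_i\E[\bW_i+\bW_i^2]$. The exponent on its right side is negative semidefinite, so
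\[
    \E\exp\Big(\lmax\Big(\sum_{i=0}^g\bZ_i\Big)\Big)\leq\E\tr\exp\Big(\sum_{i=0}^g\bZ_i\Big)\leq d.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Step 4: Assembling the certificate}

We will use Lemma~\ref{lem:concentration} with $\bW_i=\bK_i^2$ and with $\bW_i=\bK_i\otimes\bK_i=(\bK_i\otimes\Id)(\Id\otimes\bK_i)$. The matrices that it subtracts are
\[
    \Phi_i\coloneqq\E\big[\bK_i^2+\bK_i^4\big]
    \qquad\text{and}\qquad
    \Psi_i\coloneqq\E\big[\bK_i\otimes\bK_i+\bK_i^2\otimes\bK_i^2\big].
\]
They depend on the Pauli operators and the distribution of $\bb$, but not on the values $b_C$. We need to bound them only at the vectors $y(x)$, which weight all sets $S$ equally. This is why uneven degrees do no harm.

\begin{observation}
\label{obs:means}
For both distributions and every $y=y(x)$,
\[
    y^\top\Phi_iy\leq9\alpha
    \qquad\text{and}\qquad
    (y\otimes y)^\top\Psi_i(y\otimes y)\leq\alpha\delta+3\alpha^2.
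\]
\end{observation}

\begin{proof}
We have $\E|\bK_iy|^2=y^\top V_iy\leq\alpha$. Lemma~\ref{lem:multiply} with $j=2$ then gives $\E|\bK_i^2y|^2\leq8\alpha$. Adding these proves the first bound.

The second quadratic form equals $\E(y^\top\bK_iy)^2+\E|\bK_iy|^4$. The matrix $B_C$ has $\delta N$ nonzero entries, each in $(0,1/\kappa_i]$, so
\[
    \E(y^\top\bK_iy)^2=\sum_{C\in\calH_i}(y^\top B_Cy)^2\leq m_i\delta^2/\kappa_i^2=\alpha\delta.
\]
Finally, put $u_C\coloneqq B_Cy$ for $C\in\calH_i$, so that $\sum_C|u_C|^2=y^\top V_iy\leq\alpha$. Since $\E\bb_C^4\leq3$,
\[
    \E|\bK_iy|^4=\sum_C\E[\bb_C^4]\,|u_C|^4+\sum_{C\neq C'}\big(|u_C|^2|u_{C'}|^2+2(u_C^\top u_{C'})^2\big)
    \leq3\Big(\sum_C|u_C|^2\Big)^2\leq3\alpha^2.\qedhere
\]
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textbf{Refutation by Local Reweighting}\end{center}
\textbf{Input:} An instance $\calI$ and a level $\ell$.

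\smallskip
\textbf{Output:} An upper bound $\algval(H_\calI)$ on $\lmax(H_\calI)$.

\smallskip
\textbf{Algorithm:}
\begin{enumerate}
    \item Form the buckets and the matrices $K_i,\Phi_i,\Psi_i$. Take the expectations over signs if every $b_C$ is $\pm1$, and over Gaussians otherwise.
    \item Compute
    \[
        \lambda_1\coloneqq\lmax\Big(\sum_i(K_i^2-\Phi_i)\Big),\qquad
        \lambda_2\coloneqq\lmax\Big(\sum_i(K_i\otimes K_i-\Psi_i)\Big).
    \]
    \item Return
    \[
        \algval(H_\calI)\coloneqq\frac12+\frac{3^k}{2}\sqrt{\frac Rm},
        \qquad\text{where}\quad
        R\coloneqq2g+\frac{8\lambda_1+2\lambda_2/\alpha+78g\alpha}{\delta}.
    \]
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item~\ref{item:sound}.}
Fix any instance and any $x$. Sum Lemma~\ref{lem:bucket} over the buckets. Since $y$ and $y\otimes y$ are unit vectors, the definitions of $\lambda_1,\lambda_2$ and Observation~\ref{obs:means} give
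\[
    \delta\sum_{i=1}^g\frac{f_i(x)^2}{m_i}
    \leq8(\lambda_1+9g\alpha)+\frac2\alpha\big(\lambda_2+g\alpha\delta+3g\alpha^2\big)=\delta R.
\]
In particular $R\geq0$. By \eqref{eq:cs} we have $f(x)\leq\sqrt{mR}$, and Observation~\ref{obs:measure} gives $\lmax(H_\calI)\leq\algval(H_\calI)$.

\medskip
\emph{Item~\ref{item:tight}.}
In either model the algorithm almost surely uses the correct distribution. The buckets are disjoint, so the $\bK_i$ are independent. Let $L\coloneqq\log N$, and apply Lemma~\ref{lem:concentration} with $t=15L$ in dimensions $N$ and $N^2$. Except with probability $N^{-2}+N^{-1}\leq2/N$, both $\lambda_1$ and $\lambda_2$ are at most $15L$. As $\alpha=\sqrt{L/g}$, we then have
\[
    R\leq2g+\frac{120L+108\sqrt{gL}}{\delta}.
\]
Now $\delta^{-1}\leq(5n/\ell)^r$ by \eqref{eq:delta}. Also $1\leq L\leq3n$, and $L\leq\ell\log(3en/\ell)\leq5\ell\log(n/\ell)$ because $n/\ell\geq2$. For even $k$ we have $g=1$, so
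\[
    R\leq230L\,(5n/\ell)^{k/2}=O(5^{k/2}m_0).
\]
For odd $k$ we have $g\leq3n$ and $L\leq\sqrt{3nL}$, so
\[
    R\leq6n+228\sqrt{3nL}\,(5n/\ell)^{(k-1)/2}=O(5^{k/2}m_0).
\]
The implied constants are universal. Hence $9^kR\leq c^km_0$ for a universal $c$, and $m\geq c^km_0/\eps^2$ implies $\algval(H_\calI)\leq\frac12+\eps$.

\medskip
\emph{Running time.}
Terms with the same Pauli operator have the same bucket and the same $B_C$. While reading the input, record the multiplicity $\mu$ and the coefficient sum of each of the at most $(3n)^k$ distinct operators. A sum of $\mu$ random coefficients is symmetric, with second moment $\mu$ and fourth moment $3\mu^2-2\mu$ for signs or $3\mu^2$ for Gaussians. Expanding $\Phi_i$ and $\Psi_i$ therefore gives explicit sums of $n^{O(k)}$ matrix products. All matrices have dimension at most $N^2$, so forming them and computing $\lambda_1,\lambda_2$ takes time $n^{O(\ell)}$. Exact eigenvalues are not needed: upper bounds within an additive $1$ preserve Item~\ref{item:sound} and change only the constant in Item~\ref{item:tight}.
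\end{proof}

\end{document}
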